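\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\Sc}{\mathscr S}
\newcommand{\X}{\mathscr X}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Wd}{W^{2,p}_{\mathrm{div}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bf A short proof of local solvability for the forward-backward
stochastic Navier-Stokes system on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

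\begin{document}
\maketitle

\begin{abstract}
Chen, Cruzeiro, Ye and Zhang characterized the incompressible Navier-Stokes
equations on a compact $d$-dimensional Riemannian manifold by a
forward-backward stochastic system on the frame bundle. They showed that this
system has a unique local solution for data $v_0\in W^{2,p}$, $p>d$. We give a
short proof of both results. It rests on one contraction argument for the heat
equation and one application of It\^o's formula, and it never differentiates a
stochastic flow. The characterization is obtained directly in $W^{2,p}$, and
the existence time is at least $c/(\nu+\|v_0\|_{2,p})$, where $\nu$ is the
viscosity.
\end{abstract}

\section{Introduction}

The Feynman-Kac formula of Pardoux and Peng \cite{PP} expresses solutions of
semi-linear parabolic systems through forward-backward stochastic differential
equations (FBSDEs). The four step scheme of Ma, Protter and Yong \cite{MPY}
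goes the other way: it solves a coupled FBSDE by solving a parabolic equation
first and then applying It\^o's formula. For the Navier-Stokes equations (NSEs)
in flat space, stochastic Lagrangian systems were found by Constantin and Iyer
\cite{CI} and by X.~Zhang \cite{Z}, and forward-backward systems were studied
in \cite{CCQ,CS,DQT}.

On Riemannian manifolds, the Constantin-Iyer formula was obtained by Fang and
Luo \cite{FL} under a condition on the driving vector fields; see also Ledesma
\cite{Le}. Chen, Cruzeiro, Ye and Zhang \cite{CCYZ} introduced the system
\eqref{system} below, which is available on every compact manifold without
boundary. They proved that it is equivalent to the NSEs for velocities of class
$C^{1,2+\alpha}$ \cite[Theorem 4.1]{CCYZ}. Their main result
\cite[Theorem 4.8]{CCYZ} says that, for divergence free $v_0\in W^{2,p}$ with
$p>d$, the system has a unique solution up to a time
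$T_0(\|v_0\|_{2,p},\nu)$, and that its velocity solves the NSEs. Their proof
also shows that $T_0$ can be chosen independent of $\nu\in(0,1)$. The purpose
of this paper is to prove these statements more simply, see Theorems
\ref{t-equiv} and \ref{t-main}.

The local theory of the NSEs themselves is classical, and we claim no novelty
for it. The contraction method based on Duhamel's formula goes back to Fujita
and Kato \cite{FK}. Wang \cite{W} uses it, with an exponentially weighted norm
like ours, for data with two derivatives in $L^p$ on $\R^d$ and on the torus.
For compact manifolds see Ebin and Marsden \cite{EM} and Taylor
\cite[Chapter 17]{T}, and for $L^p$ energy estimates uniform in the viscosity
see Kato and Ponce \cite{KP}. We borrow these methods, but we assume no result
about the NSEs.

The proof differs from that of \cite{CCYZ} in the following respects.

\begin{itemize}
\item[(i)] In \cite{CCYZ} the velocity is estimated by differentiating the
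stochastic flow twice. This requires quasi-invariance of the volume, the
Elworthy-Le Jan-Li decomposition of the noise, and bounds on the dependence of
the derivative flow on the drift \cite[Lemmas 4.3--4.7]{CCYZ}. The iteration
contracts only in $W^{1,p}$, so weak limits and an approximation of $v_0$ are
needed afterwards. We follow the order of \cite{MPY} instead. The heat semigroup
regains the derivative lost in $\nabla_vv$, the contraction takes place in
$C([0,T];W^{2,p})$ itself, and none of these steps is needed.

\item[(ii)] The obstacle to this order is that a $W^{2,p}$ solution $\theta$ is
too rough for the classical It\^o formula. However, although $\partial_t\theta$
and $\Delta\theta$ are only in $L^p$, the combination
$(\partial_t+\nu\Delta)\theta$ is continuous. Smoothing by $e^{\eps\Delta}$
commutes with $\partial_t+\nu\Delta$, so every integrand in It\^o's formula
converges uniformly (Proposition \ref{p-linear}). In other words, $\theta$ is a
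strong solution of the kind used by Gozzi and Russo \cite{GR}. This one step
transfers both existence and uniqueness to the stochastic system. It needs
neither Krylov's estimate nor the theory of \cite{PP}.

\item[(iii)] Section \ref{s-uniform} serves only to make the existence time
uniform as $\nu\to0$. It can be omitted for \cite[Theorem 4.8]{CCYZ} as stated.

\item[(iv)] We use no result of \cite{CCYZ}, and the textbook facts on which we
rely are listed in Section \ref{s-prelim}. The estimates for derivative flows
in \cite{CCYZ}, and the results there on general, possibly degenerate, FBSDEs
on tensor fields, are bypassed and not reproved.
\end{itemize}

\section{Parabolic equations and FBSDEs on vector fields}

\subsection{Preliminaries and notation}\label{s-prelim}

Let $(M,g)$ be a compact Riemannian manifold of dimension $d$ without boundary.
We take it connected, since components can be treated separately. We write
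$\nabla$ for the Levi-Civita connection, $\mu$ for the volume,
$\Delta=\tr\nabla^2$ for the Bochner Laplacian on tensor fields, and $\Delta_g$
for its restriction to functions. The Ricci tensor, viewed as an endomorphism
of $TM$, is $\Ric^\sharp$.

We fix $\nu>0$ and $d<p<\infty$. We also assume $p\ge2$, which is automatic
unless $d=1$; the remaining case is trivial and is dealt with in Theorem
\ref{t-main}. For a tensor field $f$ put
\[
|f|_j:=\Big(\sum_{i=0}^j|\nabla^if|^2\Big)^{1/2},\qquad
\|f\|_{j,p}:=\big\||f|_j\big\|_p ,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\mu)$. The symbols $L^p$, $W^{j,p}$,
$C^j$ denote spaces of vector fields unless the context indicates another
tensor type. We set
\[
\Wd:=\{f\in W^{2,p}:\dv f=0\},\qquad
\X_T:=C([0,T];W^{2,p})\cap C^1([0,T];L^p).
\]
Positive constants $c,C$ depend only on $(M,g)$, $p$ and the number of
derivatives involved, unless a further dependence is shown. In particular they
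do not depend on $\nu$ or $T$. We use four standard facts.

\medskip
\noindent{\bf (A) Sobolev spaces.} Smooth fields are dense in $W^{j,p}$, and
$W^{j+1,p}\subset C^j$ continuously. By the Leibniz rule it follows that
$\|a\otimes b\|_{j,p}\le C\|a\|_{j,p}\|b\|_{j,p}$ for $j\ge1$. In particular
\begin{equation}\label{product}
\|\nabla_ab\|_{j-1,p}\le C\|a\|_{j,p}\|b\|_{j,p},\qquad j\ge2 .
\end{equation}

\noindent{\bf (B) Spectral theory} \cite[Chapter III, \S\S5--6]{LM}. The $L^2$
spaces of functions and of vector fields have orthonormal bases of smooth
eigenvectors of $\Delta_g$ and $\Delta$, with non-positive eigenvalues. This
defines the semigroup $e^{t\Delta}$ on $L^2$, which commutes with $\Delta$ on
$W^{2,2}$. If $f$ is smooth, then $e^{t\Delta}f$ is a smooth solution of the
heat equation on $[0,\infty)\times M$.

\medskip
\noindent{\bf (C) The Poisson equation.} On functions of mean zero,
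$\Delta_g:W^{j+2,p}\to W^{j,p}$ is an isomorphism for $j\ge0$. Indeed, the
interior Calder\'on-Zygmund estimate \cite[Theorem 9.11]{GT}, applied in charts
to a smooth $\phi$ and its derivatives, gives
$\|\phi\|_{j+2,p}\le C(\|\Delta_g\phi\|_{j,p}+\|\phi\|_p)$. If $\phi$ has mean
zero the last term can be dropped, since otherwise Rellich's theorem would
produce a non-zero harmonic function of mean zero. Solvability for smooth data
and density then give surjectivity.

\medskip
\noindent{\bf (D) It\^o's formula on the frame bundle}
\cite[Section 1.2 and Proposition 2.2.1]{H}. Let $\pi:\F(M)\to M$ be the bundle
of isometries $u:\R^d\to T_{\pi(u)}M$. A vector field $f$ has a horizontal lift
$\HH_f$ and a scalarization $\Sc(f)(u):=u^{-1}f(\pi(u))\in\R^d$, and
$\HH_a\Sc(f)=\Sc(\nabla_af)$. Fix smooth vector fields $A_1,\dots,A_k$ with
\[
\sum_{i=1}^k\langle A_i,\xi\rangle^2=|\xi|^2\quad(\xi\in TM),\qquad
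\sum_{i=1}^k\nabla_{A_i}A_i=0,
\]
so that $\sum_i\nabla_{A_i}\nabla_{A_i}=\Delta$. The gradients of the
coordinates of an isometric embedding $M\to\R^k$ have these properties
\cite[Chapter 1]{ELL}, and they are the choice made in \cite{CCYZ}. Let $B$ be
a Brownian motion in $\R^k$ and let $w\in C([0,T];C^1)$. For every $t\in[0,T]$
and $u\in\F(M)$, the equation
\begin{equation}\label{forward}
dU_s=\sqrt{2\nu}\sum_{i=1}^k\HH_{A_i}(U_s)\circ dB^i_s-\HH_{w(s)}(U_s)\,ds,
\qquad U_t=u,
\end{equation}
has a pathwise unique solution on $[t,T]$, because $\F(M)$ is compact and the
drift is Lipschitz. For $\theta\in C^1([0,T];C^2)$ we have
\begin{equation}\label{ito}
d\,\Sc(\theta(s))(U_s)
=\sqrt{2\nu}\sum_{i=1}^k\Sc(\nabla_{A_i}\theta(s))(U_s)\,dB^i_s
+\Sc\big((\partial_s+\nu\Delta-\nabla_{w})\theta(s)\big)(U_s)\,ds .
\end{equation}

\subsection{The heat equation on vector fields}

The smoothing estimate in Lemma \ref{l-heat} is well known. We include a proof
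by Bernstein's method. For a time-dependent vector field $w$, let
$L:=\partial_t-\nu\Delta+\nabla_w$ act on functions and tensor fields. For a
tensor field $\xi$ which is smooth in space and $C^1$ in time, the product rule
and the Ricci identity give
\begin{equation}\label{bochner}
L|\xi|^2=2\langle\xi,L\xi\rangle-2\nu|\nabla\xi|^2,\qquad
|\Delta\nabla^i\xi-\nabla^i\Delta\xi|\le C|\xi|_i .
\end{equation}

\begin{lemma}\label{l-scalar}
Suppose that each $w(t)$ is smooth and divergence free. Let
$\eta\in C^1([0,T];C^2(M))$ and $b\in C([0,T]\times M)$ be non-negative
functions with $L\eta\le2b\sqrt\eta$. Then
\[
\|\sqrt{\eta(t)}\|_p\le\|\sqrt{\eta(0)}\|_p+\int_0^t\|b(s)\|_p\,ds .
\]
\end{lemma}

\begin{proof}
Replacing $\eta$ by $\eta+\delta$ and letting $\delta\downarrow0$, we may assume
$\eta>0$. Multiply the inequality by $\frac12\eta^{p/2-1}$ and integrate over
$M$. The term containing $w$ vanishes, and the term containing $\Delta$ equals
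$\frac\nu2(\frac p2-1)\int\eta^{p/2-2}|\nabla\eta|^2d\mu\ge0$. So
$y:=\|\sqrt\eta\|_p$ satisfies
$y^{p-1}y'\le\int b\,\eta^{(p-1)/2}d\mu\le\|b\|_p\,y^{p-1}$.
\end{proof}

\begin{lemma}\label{l-heat}
For $j\ge0$, $f\in W^{j,p}$ and $0<t\le\tau$,
\begin{equation}\label{smoothing}
\|e^{t\Delta}f\|_{j,p}+\sqrt t\,\|e^{t\Delta}f\|_{j+1,p}\le C(\tau)\|f\|_{j,p}.
\end{equation}
The semigroup is strongly continuous on $W^{j,p}$. If
$\theta\in C([0,T];W^{j,p})$, then $e^{\eps\Delta}\theta\to\theta$ in that
space as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Let $f$ be smooth, $f_t:=e^{t\Delta}f$ and
$\eta:=|f_t|_j^2+t|\nabla^{j+1}f_t|^2$. By \eqref{bochner} with $\nu=1$ and
$w=0$, we have
$(\partial_t-\Delta_g)|\nabla^if_t|^2\le C|f_t|_i^2-2|\nabla^{i+1}f_t|^2$. Hence
\[
(\partial_t-\Delta_g)\eta
\le C|f_t|_j^2-2|\nabla^{j+1}f_t|^2+|\nabla^{j+1}f_t|^2+Ct|f_t|_{j+1}^2
\le C(\tau)\eta .
\]
Lemma \ref{l-scalar} and Gronwall's inequality give
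$\|\sqrt{\eta(t)}\|_p\le C(\tau)\|f\|_{j,p}$, which implies \eqref{smoothing}.
The estimate and the continuity in $t$ extend to all $f\in W^{j,p}$ by density.
Finally, uniformly bounded operators which converge strongly converge uniformly
on the compact set $\theta([0,T])$.
\end{proof}

The next lemma is the only fixed point argument in the paper.

\begin{lemma}\label{l-fix}
Let $T>0$, $j\ge2$ and $h\in W^{j,p}$. Let
$N:[0,T]\times W^{j,p}\to W^{j-1,p}$ be continuous, and Lipschitz in the second
variable with a constant $\ell$ independent of time. Then
\begin{equation}\label{semilinear}
\partial_t\theta+\nu\Delta\theta+N(t,\theta)=0,\qquad\theta(T)=h,
\end{equation}
has exactly one solution in $C([0,T];W^{j,p})\cap C^1([0,T];W^{j-2,p})$. It is
the fixed point of
\begin{equation}\label{duhamel}
\Phi\theta(t):=e^{\nu(T-t)\Delta}h
+\int_0^{T-t}e^{\nu r\Delta}N\big(t+r,\theta(t+r)\big)\,dr .
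\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in C([0,T];W^{j,p})$, the integrand is $O(r^{-1/2})$ in $W^{j,p}$ by
Lemma \ref{l-heat}. So $\Phi$ maps this space into itself, by dominated
convergence. For the norm
$\|\theta\|_{(\gamma)}:=\sup_te^{-\gamma(T-t)}\|\theta(t)\|_{j,p}$, the
Lipschitz constant of $\Phi$ is at most
\[
C(\nu T)\,\ell\int_0^\infty(\nu r)^{-1/2}e^{-\gamma r}\,dr .
\]
This is at most $\frac12$ for large $\gamma$, so $\Phi$ has a unique fixed
point.

Pair the identities $\theta=\Phi\theta$ and
$\theta(t)=h+\int_t^T(\nu\Delta\theta+N(s,\theta))\,ds$ in $L^2$ with an
eigenfield $\phi$, where $\Delta\phi=-\lambda\phi$. Both say that
$a:=(\theta,\phi)$ solves $a'=\nu\lambda a-(N(t,\theta),\phi)$ with
$a(T)=(h,\phi)$. By (B) they are therefore equivalent. The second identity is
\eqref{semilinear}, since its integrand is continuous in $W^{j-2,p}$.
\end{proof}

\subsection{Linear FBSDEs with Sobolev coefficients}

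Let $w\in C([0,T];W^{2,p})$, $G\in C([0,T];W^{1,p})$ and $h\in W^{2,p}$. By
\eqref{product} and Lemma \ref{l-fix}, the linear equation
\begin{equation}\label{linear}
\partial_t\theta+\nu\Delta\theta-\nabla_w\theta+G=0,\qquad\theta(T)=h,
\end{equation}
has a unique solution $\theta\in\X_T$. With $U$ given by \eqref{forward},
consider on $[t,T]$ the backward equation
\begin{equation}\label{backward}
dY_s=\sum_{i=1}^kZ^i_s\,dB^i_s-\Sc(G(s))(U_s)\,ds,\qquad Y_T=\Sc(h)(U_T).
\end{equation}
A solution is an adapted pair $(Y,Z)$ with values in $\R^d\times\R^{dk}$, such
that $Y$ is continuous and
$\E\big[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds\big]<\infty$. As usual, $Y$ is
identified up to indistinguishability and $Z$ up to
$ds\otimes d\mathbb P$-null sets.

\begin{proposition}\label{p-linear}
For every $(t,u)\in[0,T]\times\F(M)$, equation \eqref{backward} has exactly one
solution, namely
\begin{equation}\label{YZ}
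Y_s=\Sc(\theta(s))(U_s),\qquad
Z^i_s=\sqrt{2\nu}\,\Sc(\nabla_{A_i}\theta(s))(U_s).
\end{equation}
In particular $uY_t=\theta(t,\pi(u))$.
\end{proposition}

\begin{proof}
Put $f:=(\partial_s+\nu\Delta)\theta=\nabla_w\theta-G$, which belongs to
$C([0,T];W^{1,p})$, and put $\theta_\eps:=e^{\eps\Delta}\theta$. By
\eqref{smoothing}, used three times, $e^{\eps\Delta}$ is bounded from $L^p$ to
$W^{3,p}\subset C^2$. So $\theta_\eps\in C^1([0,T];C^2)$, and
$(\partial_s+\nu\Delta)\theta_\eps=e^{\eps\Delta}f$ by (B). Thus \eqref{ito}
gives
\begin{align*}
\Sc(\theta_\eps(T))(U_T)-\Sc(\theta_\eps(s))(U_s)
={}&\sqrt{2\nu}\sum_{i=1}^k\int_s^T\Sc(\nabla_{A_i}\theta_\eps(r))(U_r)\,dB^i_r\\
&+\int_s^T\Sc\big(e^{\eps\Delta}f(r)-\nabla_{w(r)}\theta_\eps(r)\big)(U_r)\,dr .
\end{align*}
By Lemma \ref{l-heat} and (A), we have $\theta_\eps\to\theta$,
$\nabla\theta_\eps\to\nabla\theta$ and $e^{\eps\Delta}f\to f$ uniformly on
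$[0,T]\times M$. Hence every term converges in $L^2(\mathbb P)$. As
$f-\nabla_w\theta=-G$, the limit says that the bounded continuous processes
\eqref{YZ} solve \eqref{backward}.

If $(Y',Z')$ is another solution, then $Y-Y'$ is a martingale which vanishes at
time $T$. So $Y=Y'$, and then $Z=Z'$ by It\^o's isometry.
\end{proof}

\section{Navier-Stokes equations on Riemannian manifolds}

Let $v_0\in\Wd$. As in \cite{CCYZ}, we write the NSEs backward in time:
\begin{equation}\label{NS}
\partial_tv+\nu\Delta v-\nabla_vv+\nabla q=0,\qquad\dv v=0,\qquad v(T)=v_0 .
\end{equation}
A solution is a field $v\in\X_T$ for which \eqref{NS} holds at each
$t\in[0,T]$, with some pressure $q(t)\in W^{1,p}(M)$.

\subsection{Elimination of the pressure}

Put $\QQ:=\nabla\Delta_g^{-1}\dv$ and $\PP:=I-\QQ$, so that $\dv\QQ=\dv$ and
$\dv\PP=0$. By (C),
\begin{equation}\label{Q}
\|\QQ f\|_{j+1,p}\le C\|\dv f\|_{j,p},\qquad j\ge0 .
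\end{equation}
In particular $\PP$ and $\QQ$ are bounded on $W^{j,p}$ for $j\ge1$. Following
\cite{CCYZ}, set
\[
F_v:=\QQ\big(\nabla_vv-\nu\Ric^\sharp v\big).
\]
By \eqref{product}, the map $v\mapsto F_v$ is continuous from $W^{2,p}$ to
$W^{1,p}$. We shall compare \eqref{NS} with
\begin{equation}\label{reduced}
\partial_tv+\nu\Delta v-\nabla_vv+F_v=0,\qquad v(T)=v_0 ,
\end{equation}
which is the case $w=v$ of
\begin{equation}\label{oseen}
\partial_tv+\nu\Delta v-\PP\nabla_wv-\nu\QQ\Ric^\sharp v=0,\qquad v(T)=v_0 .
\end{equation}
The following argument also appears in the proof of \cite[Theorem 4.1]{CCYZ}.

\begin{lemma}\label{l-pressure}
Let $v\in\X_T$.
\begin{itemize}
\item[(1)] If $v$ satisfies \eqref{oseen} for some $w\in C([0,T];W^{2,p})$,
then $\dv v=0$.
\item[(2)] The field $v$ solves \eqref{NS} if and only if it solves
\eqref{reduced}.
\end{itemize}
\end{lemma}

\begin{proof}
Bochner's formula $\Delta\nabla\phi=\nabla\Delta_g\phi+\Ric^\sharp\nabla\phi$
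gives, by duality, the identity of distributions
\begin{equation}\label{divlap}
\dv\Delta v=\Delta_g\dv v+\dv\Ric^\sharp v .
\end{equation}
So the divergence of \eqref{oseen} is $(\partial_t+\nu\Delta_g)\dv v=0$. Each
coefficient of $\dv v$ in the eigenbasis of $\Delta_g$ then solves an equation
$a'=\nu\lambda a$ with $a(T)=0$. This proves (1).

As $F_v$ is a gradient, (1) shows that \eqref{reduced} implies \eqref{NS}.
Conversely, by \eqref{divlap} the divergence of \eqref{NS} is
$\Delta_gq=\dv(\nabla_vv-\nu\Ric^\sharp v)$. Harmonic functions on $M$ are
constant, so $\nabla q=F_v$.
\end{proof}

\subsection{Local solutions}

For $R>0$ let $\chi_R(f):=R/\max(R,\|f\|_{2,p})$. The map
$f\mapsto\chi_R(f)f$ is the radial retraction of $W^{2,p}$ onto its ball of
radius $R$, so it is bounded and $2$-Lipschitz. By \eqref{product}, the map
\[
N_R(f):=-\chi_R(f)^2\,\PP\nabla_ff-\nu\QQ\Ric^\sharp f
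\]
is therefore globally Lipschitz from $W^{2,p}$ to $W^{1,p}$, and
$\|N_R(f)\|_{1,p}\le C(R^2+\nu\|f\|_{2,p})$. For every $T>0$, Lemma \ref{l-fix}
provides a unique solution $v^R\in\X_T$ of
\begin{equation}\label{cutoff}
\partial_tv+\nu\Delta v+N_R(v)=0,\qquad v(T)=v_0 .
\end{equation}
For fields with $\sup_t\|v(t)\|_{2,p}\le R$, this equation is the same as
\eqref{reduced}, and hence equivalent to \eqref{NS}.

\begin{proposition}\label{p-local}
For every $T>0$, equation \eqref{NS} has at most one solution. If $K>0$,
$\|v_0\|_{2,p}\le K$ and $T\le c\min(\nu^{-1},\nu K^{-2})$, then it has a
solution.
\end{proposition}

\begin{proof}
Any two solutions solve \eqref{cutoff} once $R$ is large, so they coincide.

Let $\nu T\le1$ and $m:=\sup_t\|v^R(t)\|_{2,p}<\infty$. By \eqref{duhamel} and
\eqref{smoothing},
\[
m\le C_0\big(K+\sqrt{T/\nu}\,R^2+\sqrt{\nu T}\,m\big),
\]
where $C_0$ depends only on $(M,g)$ and $p$. Take $R=4C_0K$. If $c$ is small
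enough, then $C_0R\sqrt{T/\nu}\le\frac14$ and $C_0\sqrt{\nu T}\le\frac12$. It
follows that $m\le R$, so $v^R$ solves \eqref{NS}.
\end{proof}

\subsection{Uniformity in the viscosity}\label{s-uniform}

To obtain a time which does not shrink as $\nu\to0$, we bound the same field
$v^R$ by an energy estimate.

\begin{lemma}\label{l-energy}
Let $w\in C([0,T];\Wd)$, $G\in C([0,T];W^{2,p})$ and $h\in W^{2,p}$. Then the
solution of \eqref{linear} satisfies
\begin{equation}\label{energy}
\|\theta(t)\|_{2,p}\le\|h\|_{2,p}
+\int_t^T\Big(C\big(\nu+\|w(s)\|_{2,p}\big)\|\theta(s)\|_{2,p}
+\|G(s)\|_{2,p}\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $h\in W^{j,p}$ and $w,G\in C([0,T];W^{j,p})$ for all $j$. By
Lemma \ref{l-fix} and (A), $\theta\in C^1([0,T];C^j)$ for all $j$. After
reversing time, \eqref{linear} reads $L\theta=G$. For a tensor field $\xi$, the
Ricci identity gives
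\[
\nabla\nabla_w\xi-\nabla_w\nabla\xi=\nabla w*\nabla\xi+\mathrm{Rm}*w*\xi ,
\]
where $\mathrm{Rm}$ is the curvature tensor and $*$ stands for a sum of
contractions. Applying this to $\theta$ and $\nabla\theta$, and using
\eqref{bochner}, we get
\[
\sum_{i=0}^2|L\nabla^i\theta-\nabla^iG|
\le C\big(\nu|\theta|_2+|w|_1|\theta|_2+|w|_2|\theta|_1\big)=:b_0 .
\]
Hence $L|\theta|_2^2\le2(b_0+|G|_2)|\theta|_2$. Bounding $|w|_1$ and
$|\theta|_1$ uniformly by (A), we find
$\|b_0\|_p\le C(\nu+\|w\|_{2,p})\|\theta\|_{2,p}$. Now \eqref{energy} follows
from Lemma \ref{l-scalar}.

In general, replace $(w,G,h)$ by
$(\PP e^{\eps\Delta}w,e^{\eps\Delta}G,e^{\eps\Delta}h)$, $0<\eps\le1$. These
data are of the kind just treated, and they converge to $(w,G,h)$ in $W^{2,p}$,
uniformly in time. The corresponding maps $\Phi_\eps$ in \eqref{duhamel} are
$\frac12$-contractions for one norm $\|\cdot\|_{(\gamma)}$, with $j=2$. So their
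fixed points $\theta^\eps$ satisfy
$\|\theta^\eps-\theta\|_{(\gamma)}\le2\|\Phi_\eps\theta-\Phi\theta\|_{(\gamma)}$.
This tends to $0$ by \eqref{product} and \eqref{smoothing}, and \eqref{energy}
passes to the limit.
\end{proof}

\begin{proposition}\label{p-uniform}
If $K>0$, $\|v_0\|_{2,p}\le K$ and $T\le c/(\nu+K)$, then \eqref{NS} has a
solution.
\end{proposition}

\begin{proof}
Take $R=2K$, $v=v^R$ and $w=\chi_R(v)^2v$. Then $\|w\|_{2,p}\le2K$, and $v$
satisfies \eqref{oseen}. By Lemma \ref{l-pressure}, $v$ and $w$ are divergence
free. Moreover, $v$ solves \eqref{linear} with $h=v_0$ and
$G=\QQ(\nabla_wv-\nu\Ric^\sharp v)$. The Ricci identity gives
\[
\dv\nabla_wv=\tr(\nabla w\circ\nabla v)+\Ric(w,v)+\nabla_w\dv v
\]
for all smooth fields, and by density for all fields in $W^{2,p}$. In our case
the last term vanishes. By (A), the other two terms are bounded bilinear maps
from $W^{2,p}\times W^{2,p}$ to $W^{1,p}(M)$. So \eqref{Q} shows that
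$G\in C([0,T];W^{2,p})$ and $\|G\|_{2,p}\le C(\nu+K)\|v\|_{2,p}$. Lemma
\ref{l-energy} and Gronwall's inequality now yield
\[
\sup_t\|v(t)\|_{2,p}\le Ke^{C(\nu+K)T}.
\]
For $c=(\log2)/C$ this is at most $R$, so $v$ solves \eqref{NS}.
\end{proof}

\section{Representation of Navier-Stokes equations through FBSDEs}

For $v_0\in\Wd$, the system introduced in \cite{CCYZ} is
\begin{equation}\label{system}
\begin{cases}
dU_s^{t,u}=\sqrt{2\nu}\sum_{i=1}^k\HH_{A_i}(U_s^{t,u})\circ dB_s^i
 -\HH_{v(s)}(U_s^{t,u})\,ds,\quad 0\le t\le s\le T,\\[3pt]
dY_s^{t,u}=\sum_{i=1}^kZ_s^{t,u,i}\,dB_s^i-\Sc(F_{v(s)})(U_s^{t,u})\,ds,\\[3pt]
U_t^{t,u}=u,\qquad Y_T^{t,u}=\Sc(v_0)(U_T^{t,u}),\\[3pt]
v(t,\pi(u))=uY_t^{t,u}.
\end{cases}
\end{equation}
A solution is a quadruple $(U,Y,Z,v)$ which satisfies \eqref{system} for every
$(t,u)\in[0,T]\times\F(M)$. Here $U^{t,u}$ is continuous and adapted, and
$(Y^{t,u},Z^{t,u})$ lies in the class specified after \eqref{backward}.

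\begin{theorem}\label{t-equiv}
Let $T>0$, $v_0\in\Wd$ and $v\in C([0,T];W^{2,p})$. The following are
equivalent.
\begin{itemize}
\item[(1)] There are processes $U,Y,Z$ such that $(U,Y,Z,v)$ solves
\eqref{system}.
\item[(2)] The field $v$ solves the Navier-Stokes equations \eqref{NS}.
\end{itemize}
In this case $v$ determines the processes uniquely, and
\[
Y^{t,u}_s=\Sc(v(s))(U^{t,u}_s),\qquad
Z^{t,u,i}_s=\sqrt{2\nu}\,\Sc(\nabla_{A_i}v(s))(U^{t,u}_s).
\]
\end{theorem}

\begin{proof}
Let $\theta\in\X_T$ solve \eqref{linear} with $w=v$,
$G=F_v\in C([0,T];W^{1,p})$ and $h=v_0$. By (D) and Proposition \ref{p-linear},
the first three lines of \eqref{system} have exactly one solution $(U,Y,Z)$. It
is given by \eqref{YZ}, and $uY^{t,u}_t=\theta(t,\pi(u))$. So (1) holds if and
only if $\theta=v$. By uniqueness for \eqref{linear}, this happens if and only
if $v$ belongs to $\X_T$ and solves \eqref{reduced}. By Lemma \ref{l-pressure},
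that is (2).
\end{proof}

\begin{remark}
A velocity of class $C^{1,2+\alpha}$ lies in $\X_T$ for every $p$. All terms of
\eqref{reduced} are then continuous, so the equation holds pointwise. Thus
Theorem \ref{t-equiv} contains \cite[Theorem 4.1]{CCYZ}, where the factor
$\sqrt{2\nu}$ should be included in the formula for $Z$.

The operator $\Delta$ in \eqref{NS} can be replaced by
$\Delta+\kappa\Ric^\sharp$ with $\kappa\in\R$. The value $\kappa=-1$ gives the
Hodge-de Rham case considered in \cite[Remark 4.2]{CCYZ}. It suffices to add
$\kappa\nu\PP\Ric^\sharp v$ to $F_v$, to $N_R(v)$ and to the left side of
\eqref{oseen}. This term is divergence free and linear in $v$, with $W^{2,p}$
norm at most $C|\kappa|\nu\|v\|_{2,p}$. The same proofs therefore apply, with
constants depending on $\kappa$ and with
$\nabla q=\QQ(\nabla_vv-(1+\kappa)\nu\Ric^\sharp v)$.
\end{remark}

The main theorem of \cite{CCYZ} now follows.

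\begin{theorem}\label{t-main}
Let $d<p<\infty$ and $\nu,K>0$, and let $v_0\in\Wd$ satisfy
$\|v_0\|_{2,p}\le K$. There is $T_0=T_0(K,\nu)>0$ such that, for $0<T\le T_0$,
the system \eqref{system} has exactly one solution $(U,Y,Z,v)$ with
$v\in C([0,T];\Wd)$. Its component $v$ solves the Navier-Stokes equations
\eqref{NS}.

Moreover, one can take $T_0=c/(\nu+K)$, with $c$ depending only on $(M,g)$ and
$p$. In particular the time $c/(1+K)$ serves for all $\nu\in(0,1)$.
\end{theorem}

\begin{proof}
If $p<2$, then $d=1$ and $\Wd$ is the one-dimensional space of parallel fields,
whatever the value of $p$. So we may assume $p\ge2$, as we have done
throughout.

By Theorem \ref{t-equiv}, the map $(U,Y,Z,v)\mapsto v$ is a bijection from the
solutions of \eqref{system} with $v\in C([0,T];\Wd)$ onto the solutions of
\eqref{NS}. By Proposition \ref{p-local}, there is at most one solution of
\eqref{NS} for every $T$, and there is one for
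$T\le c\min(\nu^{-1},\nu K^{-2})$. This proves the first assertion. The second
follows from Proposition \ref{p-uniform}.
\end{proof}

\end{document}
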